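\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\erfc}{erfc}

\title{The regularity of the BBM derivative martingale across directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
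The derivative martingale of branching Brownian motion in $\R^d$ converges to a random function $Z$ on the sphere, which records the lasting lead of the population in each direction.
Graham, Mytnik and Ryzhik have shown that $Z$ is nowhere locally in $L^{(d-1)/(d-2)}$ and asked whether this exponent is sharp.
We prove that it is, and we determine every Sobolev space $W^{s,p}$ that contains $Z$.
We also show that the martingale diverges on a set of directions of Hausdorff dimension exactly $d-2$.
\end{abstract}

\section{Introduction}

Let $d\ge2$. We work with a branching Brownian motion (BBM) in $\R^d$ issued from one particle at the origin. Particles move independently with generator $\Delta$, so each coordinate has variance $2t$. After an exponential lifetime, a particle is replaced by a random number $L\ge2$ of children, where
\begin{equation}\label{eq:offspring}
\E L^{1+\beta}<\infty\quad\text{for some }\beta\in(0,1].
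\end{equation}
We take the branching rate to be $1/(\E L-1)$, so that the mean population at time $t$ is $e^t$. Binary BBM is the case $L=2$. We write $\cN_t$ for the set of particles at time $t$, $X_v(s)$ for the position of $v$ or of its ancestor at time $s$, and $(\cF_t)$ for the natural filtration.

Let $S$ be the unit sphere and $\sigma$ its normalized surface measure. For $\theta\in S$, the projection of the BBM on $\theta$ is a one-dimensional BBM, with maximum
\[
R_t(\theta)=\max_{v\in\cN_t}\theta\cdot X_v(t).
\]
By McKean's identity \cite{McK}, the function $u(t,x)=\P(R_t(\theta)\ge x)$ solves the Fisher--KPP equation
\begin{equation}\label{eq:KPP}
\partial_tu=\partial_x^2u+f(u),\qquad f(u)=\frac{1-u-\E(1-u)^L}{\E L-1}.
\end{equation}
Since $0\le(1-u)^L-1+Lu\le(Lu)^{1+\beta}$, assumption \eqref{eq:offspring} gives
\begin{equation}\label{eq:f}
u-C_0u^{1+\beta}\le f(u)\le u\quad\text{on }[0,1].
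\end{equation}
Bramson \cite{Bramson} located $R_t(\theta)$ within $O(1)$ of $2t-\frac32\log t$. The $O(1)$ term contains a permanent random shift. To describe it, put $Y_v(t)=Y_v^\theta(t)=2t-\theta\cdot X_v(t)$ and define the additive and derivative martingales
\[
W_t(\theta)=\sum_{v\in\cN_t}e^{-Y_v(t)},\qquad Z_t(\theta)=\sum_{v\in\cN_t}Y_v(t)e^{-Y_v(t)}.
\]
For each fixed $\theta$, almost surely,
\begin{equation}\label{eq:LS}
W_t(\theta)\to0\quad\text{and}\quad Z_t(\theta)\to Z(\theta)\in(0,\infty).
\end{equation}
This is due to Lalley and Sellke \cite{LS}; see \cite{YR} for general offspring laws. The permanent shift is $\log Z(\theta)$. By Fubini's theorem, $Z$ is almost surely defined $\sigma$-almost everywhere.

The function $Z$ governs the extremes of the BBM in $\R^d$. In the binary case, Stasi\'nski, Berestycki and Mallein \cite{SBM} proved that $Z\in L^1(S)$, and $Z\dd\sigma$ is the angular intensity of the limiting extremal process \cite{BKLMZ}. Set
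\[
p_*=\frac{d-1}{d-2},\qquad\text{with }p_*=\infty\text{ if }d=2.
\]
Graham, Mytnik and Ryzhik \cite[Theorem 1.1]{GMR} recently showed, again in the binary case, that $Z\notin L^{p_*}(U)$ for every nonempty open $U\subset S$. They left the sharpness of this threshold as an open question.

Our main result answers that question and identifies the full Sobolev regularity of $Z$. Let $W^{s,p}$ denote the Sobolev--Slobodeckij space, with $W^{0,p}=L^p$, and put
\[
s_p=\frac{d-1}{p}-(d-2).
\]

\begin{theorem}\label{thm:main}
Almost surely, the following hold for all $p\in[1,\infty)$ and $s\in[0,1]$.
\begin{enumerate}
\item[(i)] If $s<s_p$, then $Z\in W^{s,p}(S)$ and
\[
\|Z_t-Z\|_{W^{s,p}(S)}\le t^{-(s_p-s)/2+o(1)}\quad\text{as }t\to\infty.
\]
\item[(ii)] If $s\ge s_p$, then $Z\notin W^{s,p}(U)$ for every open spherical cap $U$.
\end{enumerate}
In particular, $Z\in L^p(S)$ if and only if $p<p_*$.
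\end{theorem}

Note that $s_1=1$. Thus $Z$ has almost one derivative in $L^1$ in every dimension, and $p_*$ is the Sobolev exponent of $W^{1,1}(S)$. The threshold does not depend on $\beta$, even when $L$ has no moment of order $p$. The next theorem describes how $Z$ fails to lie in $L^{p_*}$.

\begin{theorem}\label{thm:endpoint}
Almost surely, the following hold for every nonempty open $U\subset S$.
\begin{enumerate}
\item[(i)] Let $d\ge3$. The integral
\[
\int_U\frac{Z^{p_*}}{\log^\kappa(e+Z)}\dd\sigma
\]
is infinite for $\kappa\le p_*$. If $\E L^{p_*}<\infty$, it is finite for $\kappa>p_*$.
\item[(ii)] Let $d=2$. Then $\int_U\exp(Z^\alpha)\dd\sigma<\infty$ for all $\alpha\in(0,1)$, while $\int_Ue^{\lambda Z}\dd\sigma=\infty$ for all $\lambda>0$.
\end{enumerate}
\end{theorem}

Finally, we measure the null sets of directions in which the one-dimensional theory breaks down. Let $E_{\rm div}$ be the set of $\theta$ for which $Z_t(\theta)$ has no finite limit, and let
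\[
E_a=\Big\{\theta\in S:\ \limsup_{t\to\infty}\frac{R_t(\theta)-2t}{\log t}\ge a\Big\}.
\]
In a fixed direction, this upper limit equals $-\frac12$; see \cite{HuShi,Hu}. We write $\dim$ for Hausdorff dimension.

\begin{theorem}\label{thm:dim}
Almost surely, $\dim E_{\rm div}=d-2$ and
\[
\dim E_a=d-2-2a\quad\text{for all }a\in\Big[-\frac12,\frac{d-2}2\Big].
\]
Each of these sets contains a dense $G_\delta$ subset of $S$. For $a>\frac{d-2}2$, the set $E_a$ is empty.
\end{theorem}

The moment computation in Lemma~\ref{lem:moment} follows the work of Berestycki, Brunet, Graham, Mytnik, Roquejoffre and Ryzhik \cite{BBGMRR} on the gap between the two leading particles. They differentiate the Fisher--KPP equation with respect to its data. The derivative behaves like a solution of the Dirichlet heat equation with a drift of order $1/t$. They control it by pairing it with an adjoint solution and integrating the logarithmic derivative of the resulting moment. We apply this last step in the frame of a barrier that confines the BBM in all directions at once.

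The closest earlier work is \cite{GMR}, which contains the case $s=0$ of Theorem~\ref{thm:main}(ii) for binary BBM. Theorem~1.3 of that paper is an integral test for the largest radius reached by a particle, in the spirit of \cite{Hu}. Lemma~\ref{lem:barrier} below is a case of its convergent half, and Proposition~\ref{prop:excursion} extends a form of its divergent half. We prove both, because we need general offspring laws and fractal sets of directions. Killing the derivative martingale on a curved barrier goes back to \cite{SBM}, and the passage from half-spaces to balls follows \cite{Mallein}. Moment bounds of the type used in Section~\ref{sec:increments} are familiar from \cite{Biggins}. The sets $E_a$ are analogues of the fast times of Brownian motion \cite{OT}, and we bound their dimension from below by the percolation method of \cite{KPX}.

Constants $C,c>0$ may depend on $d$, on the law of $L$ and on fixed exponents, and their values vary. Further dependence is shown by subscripts. We write $S(\theta,\delta)=\{\theta'\in S:|\theta'-\theta|\le\delta\}$ and $X^\perp=X-(\theta\cdot X)\theta$. Whenever an index $j\ge1$ is present, $T$ stands for $2^j$.

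\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

We first recall the picture behind the threshold, which is due to \cite{GMR} and builds on \cite{MP}. A particle at radius $2t+y$ at time $t\in[T,2T]$ adds to $Z$ a bump of height $e^y$ and angular width $T^{-1/2}$. In a given direction, this occurs with probability about $T^{-1/2}e^{-y}$. There are about $T^{(d-1)/2}$ distinct directions, so the tallest bump has height about $T^{(d-2)/2}$. Its $W^{s,p}$ norm is $T^{(s-s_p)/2}$.

We must show that all other contributions together are no larger. Since $\E Z(\theta)=\infty$, this cannot be done by taking moments directly. We first remove the particles that go further than the picture allows.

\subsection*{A linear problem}

Fix $\gamma\in(1,2]$ and $K\ge1$, and let
\begin{equation}\label{eq:phi}
\phi(t)=K+\frac{d-2}2\log(t+e)+\gamma\log\log(t+e),\qquad\text{so that }0\le\phi'(t)\le\frac C{1+t}.
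\end{equation}
Given $\theta$, put $\xi_v(t)=Y_v(t)+\phi(t)$. Let $\cA_t=\cA_t^\theta$ be the set of $v\in\cN_t$ such that $\xi_v>0$ on $[0,t]$. We call these particles admissible.

Start the BBM at time $s<t$ from a particle with $\xi=x>0$, and kill particles when $\xi=0$. For a test function $\chi\ge0$ and small $\eps>0$, set
\[
u^\eps(s,x)=1-\E\prod_v\big[1-\eps e^{-\xi_v(t)}\chi(\xi_v(t))\big].
\]
This solves \eqref{eq:KPP} backward in time, with the additional drift $2+\phi'(s)$ and a Dirichlet condition at $x=0$. Its derivative with respect to the data gives
\[
h=e^{x+\phi(t)-\phi(s)}\,\partial_\eps u^\eps\big|_{\eps=0},\qquad -\partial_sh=\partial_x^2h+\phi'(s)\partial_xh,\qquad h(t,\cdot)=\chi.
\]
Hence $h(s,z)=\int\chi(x)r(t,x;s,z)\dd x$, where
\begin{equation}\label{eq:r}
\partial_tr=\partial_x^2r-\phi'(t)\partial_xr\quad\text{for }x>0,\qquad r(t,0)=0,\qquad r(s,\cdot)=\delta_z.
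\end{equation}
In probabilistic terms, let $B$ and $B^\perp$ be independent Brownian motions in $\R$ and $\theta^\perp$, with variance $2t$ per coordinate. Then $r$ is the density of
\[
\xi_t=z+B_t-B_s+\phi(t)-\phi(s)
\]
killed at $0$. The pathwise form of this linearization is the many-to-one formula: for any functional $\Gamma\ge0$ of the path up to time $t$,
\begin{equation}\label{eq:mto}
\E\sum_{v\in\cN_t}e^{-Y_v(t)}\,\Gamma(Y_v,X_v^\perp)=\E\,\Gamma(B,B^\perp).
\end{equation}

\subsection*{A moment computation}

Define the mass and the first moment
\[
m(t)=\int_0^\infty r\dd x,\qquad I(t)=\int_0^\infty xr\dd x.
\]
The weight $x$ is an adjoint solution of \eqref{eq:r} without its drift. As in \cite{BBGMRR}, we estimate $\dot I/I$.

\begin{lemma}\label{lem:moment}
The limit $\psi(s,z)=\lim_{t\to\infty}I(t)$ exists and satisfies
\begin{equation}\label{eq:psi}
z\le\psi(s,z)\le Cz,\qquad\psi(s,z)=\int_0^\infty\psi(t,x)r(t,x;s,z)\dd x\quad\text{for }t>s.
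\end{equation}
When $s=0$ and $z=\phi(0)$, we have for all $t>0$
\begin{equation}\label{eq:rbounds}
I(t)\le CK,\qquad m(t)\le\frac{CK}{\sqrt{1+t}},\qquad r(t,x)\le\frac{CKx}{t^{3/2}},\qquad\int_0^\infty x^2r\dd x\le C_K\sqrt{1+t}.
\end{equation}
\end{lemma}

\begin{proof}
Optional stopping gives $\dot I=\phi'm$ and $I(s)=z$. To compare $m$ with $I$ we use Harris's inequality, a standard device for moving boundaries \cite{DSW}. Both $(\xi_t)_+$ and the indicator of survival up to time $t$ are nondecreasing functions of the increments of $B$. Therefore
\begin{equation}\label{eq:Harris}
I(t)\ge m(t)\,\E(\xi_t)_+\ge m(t)\sqrt{(t-s)/\pi}.
\end{equation}
It follows that
\[
0\le\frac{\dot I(t)}{I(t)}\le\frac C{(1+t)\sqrt{t-s}},
\]
and the integral of the right side over $(s,\infty)$ is at most $C\pi$. So $I$ increases to a limit in $[z,Cz]$. The identity in \eqref{eq:psi} follows from the Markov property and monotone convergence.

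Now take $s=0$ and $z=\phi(0)\le CK$. The first two bounds in \eqref{eq:rbounds} follow from \eqref{eq:psi}, \eqref{eq:Harris} and $m\le1$. For the third, replace $\phi$ on $[t/2,t]$ by the larger constant $\phi(t)$. This can only increase the density at time $t$. The Dirichlet heat kernel on $\R_+$ at time $t/2$ and endpoint $x$ is at most $Cx/t$, whatever the starting point. Hence $r(t,x)\le Cm(t/2)x/t$. Finally, the second moment has time derivative $2m+2\phi'I\le CK(1+t)^{-1/2}$.
\end{proof}

\subsection*{The barrier and the increments}

Define the event
\[
\Omega_K=\big\{|X_v(t)|<2t+\phi(t)\text{ for all }t\ge0\text{ and }v\in\cN_t\big\}.
\]
On $\Omega_K$, every particle is admissible in every direction. We prove the following in Section~\ref{sec:barrier}.

\begin{lemma}\label{lem:barrier}
For each $\gamma\in(1,2]$, we have $\P(\Omega_K)\to1$ as $K\to\infty$.
\end{lemma}

It is therefore enough to prove almost sure statements on $\Omega_K$ for fixed $K$.

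For a smooth function $h$ on $S$, let $|\nabla^kh|$ be the sum of $|\cR_1\cdots\cR_kh|$ over all choices of $k$ rotation fields $\theta_a\partial_b-\theta_b\partial_a$. These fields span every tangent space, so they define the usual Sobolev norms. We measure the increments of $Z_t$ at the angular scale $T^{-1/2}$ by
\[
G_j(\theta)=\sum_{k=0}^{d+1}T^{-k/2}\sup_{T\le t\le2T}\big|\nabla^k(Z_t-Z_T)(\theta)\big|.
\]
Let $g_j$ be the same sum restricted to $k\in\{0,1\}$. The main estimate, proved in Section~\ref{sec:increments}, is the following.

\begin{proposition}\label{prop:main}
Let $1<p\le1+\beta$. For all $j\ge1$,
\begin{equation}\label{eq:main}
\E\Big[\one_{\Omega_K}\int_SG_j^p\dd\sigma\Big]\le C_K\,j^{\gamma(p-1)}\phi(T)^{2d+4}\,T^{-ps_p/2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $\phi(T)\le C_Kj$, Markov's inequality and the Borel--Cantelli lemma show that almost surely
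\begin{equation}\label{eq:Gas}
\|G_j\|_p\le T^{-s_p/2+o(1)}\quad\text{for all rational }p\in(1,1+\beta].
\end{equation}
In dimension $d-1$, the space $W^{d,p}$ embeds in $L^\infty$. We apply this to $Z_t-Z_T$ and its first derivatives on a cap of radius $T^{-1/2}$. After rescaling, we find
\begin{equation}\label{eq:sob}
\sup_{S(\theta,T^{-1/2})}g_j^p\le CT^{(d-1)/2}\int_{S(\theta,2T^{-1/2})}G_j^p\dd\sigma.
\end{equation}
Letting $p\downarrow1$ in \eqref{eq:Gas} bounds $\|g_j\|_1$, and combining \eqref{eq:Gas} with \eqref{eq:sob} bounds $\|g_j\|_\infty$:
\[
\|g_j\|_1\le T^{-1/2+o(1)},\qquad\|g_j\|_\infty\le T^{(d-2)/2+o(1)}.
\]
H\"older's inequality now gives $\|g_j\|_p\le T^{-s_p/2+o(1)}$ for every $p\in[1,\infty)$. By the interpolation inequality $\|h\|_{W^{s,p}}\le C\|h\|_p^{1-s}\|h\|_{W^{1,p}}^s$,
\[
\sup_{T\le t\le2T}\|Z_t-Z_T\|_{W^{s,p}}\le CT^{s/2}\|g_j\|_p\le T^{-(s_p-s)/2+o(1)}.
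\]
If $s<s_p$, this is summable in $j$, and $Z_t$ converges in $W^{s,p}(S)$ at the stated rate. The limit is $Z$, because $Z_t\to Z$ almost everywhere.
\end{proof}

Part (ii) is a consequence of Theorem~\ref{thm:endpoint}, and we prove both in Section~\ref{sec:endpoint}. The lower bounds there and in Section~\ref{sec:dim} rely on the excursions constructed in Section~\ref{sec:excursions}.

\section{The barrier}\label{sec:barrier}

We need two simple facts. The first is geometric: a particle that is far ahead in one direction is far ahead in many nearby directions.

\begin{lemma}\label{lem:cap}
Suppose that $\theta\cdot X\ge\rho\ge1$ and $0<\delta\le\rho^{-1/2}$. Then $\theta'\cdot X\ge\rho-1$ on a subset of $S(\theta,\delta)$ of measure at least $c\delta^{d-1}$.
\end{lemma}

\begin{proof}
We have $\theta'\cdot X=(\theta'\cdot\theta)(\theta\cdot X)+\theta'\cdot X^\perp$, and $\theta'\cdot\theta\ge1-\delta^2/2$ on the cap. By symmetry, $\theta'\cdot X^\perp\ge0$ on at least half of the cap.
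\end{proof}

The second is a first moment bound. For $t\ge0$ and $y\in\R$, let $H(t,y)$ be the set of $\theta$ for which some particle of $\cA_t^\theta$, or one of its descendants, reaches $Y^\theta\le-y$ at a time in $[t,\infty)$. As $W_t(\theta)$ is a nonnegative martingale, a particle at $Y^\theta=x$ has such a descendant with probability at most $e^{-x-y}$. Summing over $\cA_t^\theta$ and using \eqref{eq:mto} and \eqref{eq:rbounds}, we obtain
\begin{equation}\label{eq:H}
\E\,\sigma\big(H(t,y)\big)\le e^{-y}m(t)\le\frac{CKe^{-y}}{\sqrt{1+t}}.
\end{equation}

\subsection*{The proof of Lemma~\ref{lem:barrier}}

Let $\tau>0$ be the first time $t$ at which a particle reaches the radius $2t+\phi(t)$. Put $t_i=2^i-1$ for $i\ge0$, and suppose that $\tau\in(t_i,t_{i+1}]$. At time $t_i$, all particles are admissible in all directions. We apply Lemma~\ref{lem:cap} to the crossing particle, with $\rho=2\tau+\phi(\tau)\le CK2^i$, and find
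\[
\sigma\big(H(t_i,\phi(t_i)-1)\big)\ge c(K2^i)^{-(d-1)/2}.
\]
By \eqref{eq:H} and Markov's inequality,
\[
\P(t_i<\tau\le t_{i+1})\le C(K2^i)^{(d-1)/2}\,K2^{-i/2}e^{-\phi(t_i)}\le CK^{(d+1)/2}e^{-K}(1+i)^{-\gamma}.
\]
Since $\gamma>1$, the sum over $i$ is at most $CK^{(d+1)/2}e^{-K}$. \qed

\section{The increments}\label{sec:increments}

In this section we prove Proposition~\ref{prop:main}. The direction $\theta$ is fixed, and no constant depends on it.

To cover Theorem~\ref{thm:endpoint} at the same time, we allow a logarithmic factor in the moments. Given $p\in(1,2]$ and $\kappa\ge0$, let $F$ be the even $C^1$ function with
\[
F(0)=F'(0)=0,\qquad F''(y)=y^{p-2}\log^{-\kappa}(e+y)\quad\text{for }y>0.
\]
Then $F(y)$ is comparable to $|y|^p\log^{-\kappa}(e+|y|)$. With $q=(1+p)/2>1$, it follows that
\begin{equation}\label{eq:Fscale}
F(\lambda y)\le C\lambda^pF(y)\ \text{ for }\lambda\ge1,\qquad F(\lambda y)\le C\lambda^qF(y)\ \text{ for }0\le\lambda\le1.
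\end{equation}
The function $F'$ is odd, increasing, and concave on $\R_+$. Thus $|F'(a+b)-F'(a)|\le2F'(|b|)$, and by integration $F(a+b)\le F(a)+F'(a)b+2F(b)$. For martingale differences $\eta_i\in L^p$, induction yields the inequality of von Bahr--Esseen type \cite{vBE,TV}
\begin{equation}\label{eq:vBE}
\E F\Big(\sum_i\eta_i\Big)\le2\sum_i\E F(\eta_i).
\end{equation}

\subsection*{One unit of time}

For $v\in\cN_n$, write $\zeta_v=1+|X_v^\perp(n)|/\sqrt{1+n}$.

\begin{lemma}\label{lem:step}
Let $n\ge0$ be an integer, $\ell\ge0$ and $\Lambda>0$. Suppose that, given $\cF_n$, the variables $(D_v)_{v\in\cA_n}$ are independent and centered, and
\begin{equation}\label{eq:Dv}
\E\big[|D_v|^p\mid\cF_n\big]^{1/p}\le\Lambda\,(1+\xi_v(n))^\ell\,\zeta_v^\ell\,e^{-Y_v(n)}.
\end{equation}
Then
\[
\E F\Big(\sum_{v\in\cA_n}D_v\Big)\le C_{K,\ell}\,(1+n)^{-3/2}e^{-\phi(n)}F\big(\Lambda e^{\phi(n)}\big).
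\]
\end{lemma}

\begin{proof}
Let $a_v$ be the right side of \eqref{eq:Dv}. By \eqref{eq:Fscale}, $F(D_v)\le CF(a_v)(1+|D_v/a_v|^p)$. Applying \eqref{eq:vBE} conditionally on $\cF_n$, we bound the expectation by $C\,\E\sum_{v\in\cA_n}F(a_v)$. Since $e^{-Y_v}=e^{\phi(n)-\xi_v}$, a second use of \eqref{eq:Fscale} gives
\[
F(a_v)\le C(1+\xi_v)^{p\ell}\zeta_v^{p\ell}e^{-q\xi_v}F\big(\Lambda e^{\phi(n)}\big).
\]
This settles the case $n=0$. For $n\ge1$, we use \eqref{eq:mto}. The variable $|B_n^\perp|/\sqrt{1+n}$ is independent of $B$ and has bounded moments, so
\[
\E\sum_{v\in\cA_n}F(a_v)\le C_\ell\,e^{-\phi(n)}F\big(\Lambda e^{\phi(n)}\big)\int_0^\infty(1+x)^{p\ell}e^{-(q-1)x}r(n,x)\dd x.
\]
By \eqref{eq:rbounds}, the integral is at most $C_{K,\ell}\,n^{-3/2}$.
\end{proof}

We will check \eqref{eq:Dv} as follows. Let $\cN^v_t$ be the set of descendants of $v$ at time $t$. If $\E L^p<\infty$, then $|\cN^v_{n+1}|$ has a finite moment of order $p$ \cite[Chapter III]{AN}. The motion is independent of the genealogy. H\"older's inequality thus gives, for any function $w$,
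\begin{equation}\label{eq:unit}
\E\Big[\Big|\sum_{u\in\cN^v_{n+1}}w(X_u(n+1))\Big|^p\;\Big|\;\cF_n\Big]\le C\,\E\big[|w(X_v(n)+N)|^p\mid\cF_n\big],
\end{equation}
where $N$ is an independent centered Gaussian vector with covariance $2\,\mathrm{Id}$.

\subsection*{The proof of Proposition~\ref{prop:main}}

For every $\theta\in S$, the function $Ye^{-Y}$, with $Y=2t-\theta\cdot X$, solves
\begin{equation}\label{eq:adjoint}
\partial_tw+\Delta_Xw+w=0.
\end{equation}
Hence so does $w=\cR_1\cdots\cR_k(Ye^{-Y})$, for any rotation fields acting on $\theta$. Fix such a $w$ with $k\le d+1$.

One rotation field applied to $Y$ gives a quantity bounded by $C|X^\perp|$. Two or more give a quantity bounded by $C|X|\le C(2t+|Y|+|X^\perp|)$. The chain rule therefore yields
\begin{equation}\label{eq:wbound}
|w(t,X)|\le C(1+t)^{k/2}(1+|Y|)^{k+1}\Big(1+\frac{|X^\perp|}{\sqrt{1+t}}\Big)^ke^{-Y}.
\end{equation}
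For an integer $n\in[T,2T)$, $v\in\cA_n$ and $t\in[n,n+1]$, put
\[
D_v(t)=\sum_{u\in\cN_t^v}w(t,X_u(t))-w(n,X_v(n)).
\]
No killing takes place within this unit interval, so $D_v$ is a martingale by \eqref{eq:adjoint}. Consequently,
\[
N_t=\sum_{T\le n<t}\ \sum_{v\in\cA_n}D_v\big(t\wedge(n+1)\big),\qquad T\le t\le2T,
\]
is a martingale. On $\Omega_K$ we have $\cA_n=\cN_n$, and so $N_t=\cR_1\cdots\cR_k(Z_t-Z_T)(\theta)$.

An admissible particle satisfies $1+|Y_v|\le2\phi(n)(1+\xi_v)$. Also, $\phi(2T)\le\phi(T)+C$. By \eqref{eq:unit} and \eqref{eq:wbound}, the variables $D_v(n+1)$ satisfy \eqref{eq:Dv} with
\[
\ell=k+1,\qquad\Lambda=CT^{k/2}\phi(T)^{k+1}.
\]
We combine Doob's inequality, \eqref{eq:vBE} and Lemma~\ref{lem:step} with $\kappa=0$. There are $T$ values of $n$, so
\[
\E\sup_{T\le t\le2T}|N_t|^p\le C_K\,T^{kp/2}\phi(T)^{(k+1)p}\,T^{-1/2}e^{(p-1)\phi(T)}.
\]
By \eqref{eq:phi},
\[
T^{-1/2}e^{(p-1)\phi(T)}\le C_K\,j^{\gamma(p-1)}T^{[(p-1)(d-2)-1]/2}=C_K\,j^{\gamma(p-1)}T^{-ps_p/2}.
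\]
Summing over the rotation fields and over $k$, and integrating in $\theta$, we obtain \eqref{eq:main}. \qed

\section{The excursions}\label{sec:excursions}

We now show that the bumps described in Section~\ref{sec:outline} do occur, even when their directions are confined to a fractal set. The main result of this section is the following.

\begin{proposition}\label{prop:excursion}
Let $\nu$ be a probability measure on $S$ with $\nu(S(\theta,\delta))\le C_\nu\delta^b$ for some $b>0$ and all $\theta,\delta$. Let $y_j=O(j)$ satisfy
\begin{equation}\label{eq:div}
\sum_ja_j=\infty,\qquad\text{where }a_j=\min\big\{1,\,T^{(b-1)/2}e^{-y_j}\big\}.
\end{equation}
Then, almost surely, the following event occurs for infinitely many $j$:
\begin{itemize}
\item[$(\ast_j)$] a particle branches at a time $t\in(T,2T]$ and at a position $X$ such that $\theta\cdot X>2t+y_j$ for some $\theta\in\supp\nu$.
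\end{itemize}
\end{proposition}

We use a one-dimensional hitting estimate, proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:hit}
For each $A\ge1$ there is $c_A>0$ such that, for all $\tau\ge1$ and $x\le A\sqrt\tau$,
\[
\P\big(Y_v(t)\le-x\text{ for some }t\le\tau\text{ and }v\in\cN_t\big)\ge c_A\min\{1,e^{-x}\}.
\]
\end{lemma}

\subsection*{The particles at the diffusive scale}

Given $A\ge1$, call $v\in\cN_T$ typical for $\theta$ if
\[
0\le Y_v^\theta(T)\le A\sqrt T\quad\text{and}\quad|X_v^\perp(T)|\le A\sqrt T.
\]
Let $V_j(\theta)$ be the sum of $e^{-Y^\theta_v(T)}$ over these particles. The next lemma is a weak form of the Seneta--Heyde scaling \cite{AS}.

\begin{lemma}\label{lem:typical}
For each $\eps>0$ there are $A\ge1$ and $\delta>0$ such that, for all large $j$, the event
\[
\cG_j=\Big\{\int V_j\dd\nu\ge\frac{\delta}{2A\sqrt T}\Big\}
\]
has probability at least $1-8\eps$.
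\end{lemma}

\begin{proof}
Choose $K$ with $\P(\Omega_K^c)\le\eps$. By \eqref{eq:LS}, there is $\delta>0$ such that $\P(Z_T(\theta)\le2\delta)\le2\eps$ for all large $j$. This probability does not depend on $\theta$.

Let $Q$ be the sum of $(Y_v)_+e^{-Y_v}$ over the particles of $\cN_T$ that are not typical for $\theta$. We use \eqref{eq:mto}, the inequality $Y_v\le\xi_v$, and \eqref{eq:rbounds}:
\[
\E[Q\one_{\Omega_K}]\le\frac1{A\sqrt T}\int_0^\infty x^2r(T,x)\dd x+I(T)\,\P\big(|B_T^\perp|>A\sqrt T\big)\le\frac{C_K}A.
\]
Take $A$ so large that the right side is at most $\eps\delta$. With probability at least $1-4\eps$, we then have
\[
A\sqrt T\,V_j(\theta)\ge Z_T(\theta)-Q\ge\delta.
\]
By Fubini's theorem and Markov's inequality, with probability at least $1-8\eps$ this holds on a set of $\theta$ of $\nu$-measure at least $\frac12$.
\end{proof}

\subsection*{The proof of Proposition~\ref{prop:excursion}}

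Fix $\eps>0$, take $A$ and $\delta$ from Lemma~\ref{lem:typical}, and let $j$ be large. In this proof, constants may depend on $A$, $\delta$ and $\nu$.

For $v\in\cN_T$, consider the compact set of $\theta\in\supp\nu$ for which $v$ is typical. Discard $v$ if this set is empty. Otherwise, let $\theta_v$ minimize $Y_v^\theta(T)$ over the set, and put $x_v=Y_v^{\theta_v}(T)+y_j$. Every $\theta$ in the set has $\theta\cdot X_v(T)\ge T$, and so lies within distance $A/\sqrt T$ of $X_v(T)/|X_v(T)|$. Hence
\[
\int V_j\dd\nu\le CT^{-b/2}e^{y_j}\sum_ve^{-x_v}.
\]
On $\cG_j$, it follows that $\sum_ve^{-x_v}\ge cT^{(b-1)/2}e^{-y_j}$.

Now condition on $\cF_T$. Since $x_v\le2A\sqrt{T-1}$, Lemma~\ref{lem:hit} shows that $v$ or one of its descendants reaches $Y^{\theta_v}\le-y_j$ by time $2T-1$ with probability at least $c\min\{1,e^{-x_v}\}$. With a fixed positive probability, that particle then branches within one unit of time at a smaller value of $Y^{\theta_v}$. These events are independent for different $v$. Therefore
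\[
\P\big((\ast_j)\mid\cF_T\big)\ge c\min\Big\{1,\sum_ve^{-x_v}\Big\}\ge ca_j\one_{\cG_j}.
\]
By L\'evy's conditional Borel--Cantelli lemma, $(\ast_j)$ occurs infinitely often almost surely on the event $\{\sum a_j\one_{\cG_j}=\infty\}$.

It remains to bound the complement of this event. For $j_0$ large and any $n\ge j_0$, Markov's inequality gives
\[
\P\Big(\sum_{j=j_0}^na_j\one_{\cG_j^c}\ge\frac12\sum_{j=j_0}^na_j\Big)\le16\eps.
\]
If $\sum a_j\one_{\cG_j}<\infty$, then by \eqref{eq:div} the event on the left holds for all large $n$. So the complement has probability at most $16\eps$, and $\eps$ was arbitrary. \qed

\section{The critical exponent --- Proof of Theorem~\ref{thm:endpoint}}\label{sec:endpoint}

By monotonicity, it suffices to treat countably many values of $\kappa$, $\alpha$ and $\lambda$, and $U$ in a countable base.

\subsection*{Integrability for $d\ge3$}

Here $p_*\le2$. The powers of $\phi(T)$ lost in \eqref{eq:main} now matter. They appear because the weight $Y$ does not vanish on the barrier, so we replace it by the adjoint solution $\psi$ of Lemma~\ref{lem:moment}. Let
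\[
M_n=\sum_{v\in\cA_n}\psi(n,\xi_v(n))e^{-Y_v(n)}.
\]
By \eqref{eq:mto} and \eqref{eq:psi}, this is a martingale. More precisely, $M_{n+1}-M_n=\sum_{v\in\cA_n}D_v$, where $D_v$ is the increment due to the admissible descendants of $v$, and the $D_v$ are conditionally independent and centered. Since $\psi(t,x)\le Cx$ and $\E L^{p_*}<\infty$, inequality \eqref{eq:unit} gives \eqref{eq:Dv} with $p=p_*$, $\ell=1$ and $\Lambda=C$.

Let $\kappa>p_*$, and take $F$ with parameters $p_*$ and $\kappa$. We have $(p_*-1)(d-2)=1$ and $\phi(n)\ge\frac12\log(n+e)$. Lemma~\ref{lem:step} and \eqref{eq:vBE} thus yield
\[
\sup_n\E F(M_n-M_0)\le C_K\sum_{n\ge0}\frac{e^{(p_*-1)\phi(n)}}{(1+n)^{3/2}\phi(n)^\kappa}\le C_K\sum_{n\ge0}\frac{[\log(n+e)]^{\gamma(p_*-1)-\kappa}}{1+n}.
\]
The series converges if $\gamma>1$ is chosen so that $\kappa>1+\gamma(p_*-1)$.

On $\Omega_K$ we have $Z_n(\theta)\le M_n$, because $\psi(n,\xi_v)\ge\xi_v\ge Y_v$. By Fatou's lemma, $\E[F(Z(\theta))\one_{\Omega_K}]\le C_K$. Integrating in $\theta$ shows that $\int_SF(Z)\dd\sigma<\infty$ almost surely.

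\subsection*{Integrability for $d=2$}

Now $ps_p=1$ and $\phi(T)\le C_K\log(1+j)$. By \eqref{eq:main} and \eqref{eq:sob},
\[
\E\big[\one_{\Omega_K}\|g_j\|_\infty^p\big]\le C_K\,j^{\gamma(p-1)}\log^8(1+j).
\]
Fix $\eps>0$. Taking $p$ close to $1$, we get $\E[\one_{\Omega_K}\|g_j\|_\infty]\le C_Kj^\eps$. Hence $\sum_jj^{-1-2\eps}\|g_j\|_\infty<\infty$ almost surely. Together with Theorem~\ref{thm:main}(i), this gives a finite random $\Xi$ such that, for all $j$,
\[
\|Z_T\|_\infty\le\Xi j^{1+2\eps},\qquad\|Z-Z_T\|_1\le\Xi\,2^{-j/4}.
\]
It follows that $\sigma(Z>\Xi j^{1+2\eps}+1)\le\Xi\,2^{-j/4}$. So $\exp(Z^\alpha)$ is integrable whenever $\alpha(1+2\eps)<1$.

\subsection*{Divergence}

Let $\Phi(z)=[z/\log(e+z)]^{p_*}$ if $d\ge3$, and $\Phi(z)=e^{\lambda z}$ if $d=2$. In both cases $\Phi$ is increasing. Fix a closed cap $\Sigma\subset U$ and, for large $t$, put
\[
y(t)=\frac{d-2}2\log t+\log\log t+\log\log\log t.
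\]
We apply Proposition~\ref{prop:excursion} to the normalized surface measure on $\Sigma$, with $b=d-1$ and $y_j=y(2T)$. Condition \eqref{eq:div} holds since $\sum1/(j\log j)=\infty$. Thus, for each large $n$, the stopping time
\[
\tau=\inf\big\{t\ge n:\ \theta\cdot X_v(t)\ge2t+y(t)\text{ for some }v\in\cN_t,\ \theta\in\Sigma\big\}
\]
is almost surely finite. Let $\hat v$ be a particle that realizes it. By Lemma~\ref{lem:cap}, there is an $\cF_\tau$-measurable set $\Gamma\subset U$ with $\sigma(\Gamma)\ge c\tau^{-(d-1)/2}$ on which $Y_{\hat v}^\theta(\tau)\le1-y(\tau)$.

Given $\cF_\tau$, the particles $v\in\cN_\tau$ start independent BBMs, with martingales $W^v_t$ and $Z^v_t$. For $t\ge\tau$,
\[
Z_t(\theta)=\sum_{v\in\cN_\tau}e^{-Y_v(\tau)}\big[Z^v_{t-\tau}(\theta)+Y_v(\tau)W^v_{t-\tau}(\theta)\big].
\]
By \eqref{eq:LS}, almost surely $Z\ge e^{y(\tau)-1}Z^{\hat v}$ almost everywhere on $\Gamma$.

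Given $\eps>0$, choose $\delta>0$ with $\P(Z(\theta)\le\delta)\le\eps$. By Fubini's theorem and Markov's inequality, with probability at least $1-2\eps$ we have $Z^{\hat v}>\delta$ on half of $\Gamma$. On this event,
\[
\int_U\Phi(Z)\dd\sigma\ge c\,\tau^{-(d-1)/2}\,\Phi\big(\delta e^{-1}\tau^{(d-2)/2}\log\tau\,\log\log\tau\big).
\]
The right side is at least $c_\delta(\log\log\tau)^{p_*}$ if $d\ge3$, and at least $c\tau^{c_\delta\log\log\tau-1/2}$ if $d=2$. Since $\tau\ge n$ and $n$ is arbitrary, the integral is infinite with probability at least $1-2\eps$. Letting $\eps\to0$ completes the proof of Theorem~\ref{thm:endpoint}. \qed

\subsection*{The proof of Theorem~\ref{thm:main}(ii)}

Let $s\ge s_p$. If $d\ge3$, then $W^{s,p}(U)\subset L^{p_*}(U)$. This is trivial for $p\ge p_*$. For $p<p_*$ it is the Sobolev embedding, because
\[
\frac1p-\frac{s_p}{d-1}=\frac1{p_*}.
\]
If $d=2$, then $s_p=1/p$ and $W^{s,p}(U)\subset\mathrm{BMO}(U)$. By the John--Nirenberg inequality, every $h\in W^{s,p}(U)$ then has $e^{\lambda h}\in L^1(U)$ for some $\lambda>0$. In both cases, the divergence just proved excludes $Z\in W^{s,p}(U)$. \qed

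\section{The exceptional directions --- Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

Lemma~\ref{lem:barrier} shows that $E_a$ is empty for $a>\frac{d-2}2$. The sets $E_a$ decrease with $a$, so it suffices to prove the bounds below for rational parameters.

\subsection*{The upper bounds}

Let $a'<a\le\frac{d-2}2$. Every point of $E_a$ belongs to infinitely many of the sets
\[
\Sigma_j=\big\{\theta:\ R_t(\theta)\ge2t+a'\log T\text{ for some }t\in[T,2T]\big\}.
\]
Let $j$ be large and $\delta=(5T)^{-1/2}$. Take a maximal family of disjoint caps of radius $\delta$ centered in $\Sigma_j$, and let $n_j$ be their number. The concentric caps of radius $2\delta$ cover $\Sigma_j$. On $\Omega_K$, Lemma~\ref{lem:cap} shows that each cap of the family meets $H(T,a'\log T-1)$ in a set of measure at least $c\delta^{d-1}$. Hence
\[
n_j\le CT^{(d-1)/2}\sigma\big(H(T,a'\log T-1)\big).
\]
By \eqref{eq:H}, the right side has mean at most $C_KT^{(d-2-2a')/2}$. So $\sum_jn_jT^{-b/2}<\infty$ almost surely for every $b>d-2-2a'$. Letting $a'\uparrow a$, we conclude that $\dim E_a\le d-2-2a$.

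If $\theta\in E_{\rm div}$, then $g_j(\theta)>j^{-2}$ for infinitely many $j$. Cover $S$ by caps of radius $T^{-1/2}$ whose doubles have bounded overlap. By \eqref{eq:sob} and \eqref{eq:Gas}, the number of caps on which $g_j$ exceeds $j^{-2}$ somewhere is at most
\[
Cj^{2p}T^{(d-1)/2}\|G_j\|_p^p\le T^{p(d-2)/2+o(1)}.
\]
Thus $\dim E_{\rm div}\le p(d-2)$, and we let $p\downarrow1$.

\subsection*{The lower bounds}

Fix $a\in(-\frac12,\frac{d-2}2]$. Let $O_n$ be the open set of $\theta$ such that some particle branches at a time $t\ge n$ and a position $X$ with
\[
\theta\cdot X>2t+a\log t+1.
\]
Put $O^a=\bigcap_nO_n$. Clearly $O^a\subset E_a$. Moreover, $O^0\subset E_{\rm div}$: a branching at $Y^\theta<-1$ makes $Z_t(\theta)$ jump by at least $e$ in absolute value.

Let $\nu$ be a probability measure with $\nu(S(\theta,\delta))\le C_\nu\delta^{1+2a}$. Then \eqref{eq:div} holds with $b=1+2a$ and $y_j=a\log T+|a|+1$. We apply Proposition~\ref{prop:excursion} to the normalized restrictions of $\nu$ to the caps of positive measure in a countable base. It follows that, almost surely, every $O_n\cap\supp\nu$ is dense in $\supp\nu$. By Baire's theorem, so is $O^a\cap\supp\nu$.

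The choice $\nu=\sigma$ shows that $O^a$ is a dense $G_\delta$ subset of $S$. This also settles the case $a=\frac{d-2}2$. In general, Frostman's lemma yields
\begin{equation}\label{eq:hitting}
\P(O^a\cap\Sigma\ne\emptyset)=1\quad\text{for every compact }\Sigma\subset S\text{ with }\dim\Sigma>1+2a.
\end{equation}

Now let $0<\eta<d-2-2a$, and identify a piece of $S$ with $[0,1]^{d-1}$ by a bi-Lipschitz chart. Let $P$ be the limit set of dyadic fractal percolation with retention probability $2^{-\eta}$, independent of the BBM. We use two standard facts \cite{Hawkes}, \cite[Section 9.1]{MoPe}. The compact set $P$ is nonempty with positive probability, and it then almost surely has dimension $d-1-\eta$. A fixed set of dimension less than $\eta$ is almost surely disjoint from $P$.

Since $d-1-\eta>1+2a$, \eqref{eq:hitting} shows that $O^a$ meets $P$ almost surely on $\{P\ne\emptyset\}$. By Fubini's theorem, for almost every realization of the BBM, $P$ meets $O^a$ with positive probability. Hence $\dim O^a\ge\eta$, and therefore $\dim O^a\ge d-2-2a$. This gives the lower bounds for $E_a$ and, with $a=0$, for $E_{\rm div}$. The case $a=-\frac12$ follows by monotonicity. \qed

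\appendix
\section{The proof of Lemma~\ref{lem:hit}}\label{sec:appendix}

We compare a solution of the Fisher--KPP equation with its derivative with respect to the boundary data. The claim is trivial for $x\le0$, so let $x>0$. Stop each particle when it reaches $Y=-x$, and let $n(t,x)$ be the number stopped by time $t$. For $\eps\in(0,1)$, set
\[
u^\eps(t,x)=1-\E(1-\eps)^{n(t,x)}\le\P(n(t,x)\ge1).
\]
By McKean's identity,
\[
\partial_tu^\eps=\partial_x^2u^\eps+2\partial_xu^\eps+f(u^\eps),\qquad u^\eps(t,0)=\eps,\qquad u^\eps(0,x)=0.
\]
The function $\eps e^{-x}$ is a supersolution by \eqref{eq:f}. So $w=e^xu^\eps$ satisfies $0\le w\le\eps$, and \eqref{eq:f} also gives
\[
\partial_tw-\partial_x^2w\ge-C_0\eps^{1+\beta}e^{-\beta x}.
\]
The derivative of $w$ at $\eps=0$ is $\erfc(x/(2\sqrt t))$. The function
\[
\underline w(t,x)=\eps\erfc\Big(\frac x{2\sqrt t}\Big)-\frac{C_0\eps^{1+\beta}}{\beta^2}\big(1-e^{-\beta x}\big)
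\]
satisfies the last inequality with equality. It is bounded, equals $\eps$ at $x=0$, and is nonpositive at $t=0$. Hence $w\ge\underline w$ by the maximum principle.

Choose $\eps=\eps(A)$ so that $C_0\beta^{-2}\eps^\beta\le\frac12\erfc(A/2)$. For $x\le A\sqrt\tau$, we obtain
\[
\P(n(\tau,x)\ge1)\ge e^{-x}\,\underline w(\tau,x)\ge\frac\eps2\erfc(A/2)\,e^{-x},
\]
which proves the lemma. \qed

\end{document}
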